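# Phase transition in the advection by non-Gaussian, time-irreversible flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawędzki and Vergassola found that fluid trajectories in the compressible Kraichnan ensemble either separate explosively or collapse, and that a tracer cascades accordingly to small or to large scales. Collapse requires $\xi^2\ge d$, where $\xi/2$ is the roughness exponent of the velocity. We prove the dichotomy for a much larger class of self-similar ensembles, in which a Poisson gas of finite-amplitude eddies is added to the Kraichnan field. The phase is decided by the sign of one explicit integral. The resulting phase diagram differs from the Gaussian one in three ways. Collapse occurs at the Kolmogorov exponent $\xi=4/3$ in two and three dimensions. It occurs in every dimension, with the sharp threshold $2-\xi\sim 2/\log d$ as $d\to\infty$. Finally, the forward and backward phases can be prescribed independently.

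## 1. Introduction

The direction in which a turbulent flow transfers the variance of a scalar is tied to the fate of nearby fluid particles. If particles released at one point reach a finite distance in finite time, the scalar is dissipated even as the diffusivity vanishes. If distinct particles merge, the dissipation disappears and the variance accumulates at large scales. We call these behaviors **explosion** and **collapse**.

Both occur in Kraichnan's Gaussian, time-decorrelated ensemble [2], whose velocity increments have variance proportional to $r^\xi$, $0<\xi<2$. Building on [3, 4], Gawędzki and Vergassola [1] showed that collapse takes place exactly when the compressibility degree $\wp\in[0,1]$ satisfies
$$\wp\ge d/\xi^2 .\tag{1.1}$$
This rules out collapse for $d\ge4$. It also rules it out for all $d\ge2$ at $\xi=4/3$, the value that gives Richardson's law. The authors conjectured that both behaviors persist in more realistic ensembles, and they named time-reversal symmetry as a weakness of their model.

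Le Jan and Raimond [5] constructed the Gaussian flows rigorously. The dependence on the Prandtl number was studied in [6, 7], and sharp dissipation and regularity estimates were obtained in [8]. Outside Kraichnan's model, Richardson dispersion and anomalous dissipation have recently been proved for a kinematic eddy model [9], and transport by heavy-tailed noise has been studied numerically [10]. These last works do not address the transition. We know of no earlier determination of it for rough, non-Gaussian, irreversible flows.

We keep the time decorrelation, but drop Gaussianity and reversibility. With $z=2-\xi$, the results are as follows.

1. An explicit number $\psi(z)$, given in (2.6), decides the phase. Trajectories explode if $\psi(z)>0$ and collapse otherwise (Theorem 1). The cascades follow suit (Theorem 2). Criterion (1.1) is the special case without eddies.
2. Collapse occurs at $\xi=4/3$ for $d=2,3$ (Theorem 3). Hence the velocity covariance does not determine the phase.
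3. There, all four combinations of forward and backward phases occur (Theorem 3).
4. Collapse occurs in every dimension. For large $d$ it is possible if $z\le(2-\varepsilon)/\log d$, and impossible throughout the class if $z\ge(2+\varepsilon)/\log d$ (Theorem 4).

Several ingredients are borrowed. Modeling eddies by instantaneous random maps goes back to Kerstein [11]. Poisson balls with power-law radii that merge lineages appear in population genetics [12]. Our limiting distance is a Lamperti process [13], or its recurrent extension in the sense of Rivero and Fitzsimmons [14]. Related limit theorems for Markov chains, without the reflected case, are in [15]. Forward coalescence with backward branching is known for the Burgers equation [16].

Section 2 treats the trajectories, and Sections 3 and 4 the tracer and the density. Sections 5 and 6 give the phase diagram. Three appendices contain technical steps.

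## 2. Lagrangian flow

### 2.1 Eddy ensembles

Let $B$ be the unit ball of $\mathbb R^d$ and $\Omega$ the area of its boundary. Write $\Delta_hg(x)=g(x+h)-g(x)$. An ensemble has two independent components, of which at most one vanishes.

The first is the Kraichnan field, with covariance $\delta(t-t')[D_0-D(\mathbf r)]$. Here $D(\mathbf r)=\int(1-\cos\mathbf k\cdot\mathbf r)\hat D(\mathbf k)\,d\mathbf k$, and the matrix $\hat D\ge0$ is isotropic and homogeneous of degree $-d-\xi$. In terms of the amplitude $\mathcal S^2$ and the degree $\wp$ of [1],
$$D^{\alpha\beta}\partial_\alpha\partial_\beta\, r^q=\psi_G(q)\,r^{q-z},\qquad \psi_G(q)=\mathcal S^2q\,[(1+\xi\wp)(q-1)+d-1+\xi(1-\wp)].\tag{2.1}$$

The second is a gas of eddies. An **eddy** is a bi-Lipschitz homeomorphism $g=\mathrm{id}+u\neq \mathrm{id}$ of $\mathbb R^d$ with $u=0$ outside $B$. Let $\nu$ be a finite measure on eddies, invariant under conjugation by $O(d)$. We assume that $g$ and $g^{-1}$ are $\Lambda$-Lipschitz $\nu$-a.e., for some $\Lambda\ge2$. At each point $(t,x,\ell,g)$ of a Poisson process of intensity
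$$\Omega\,dt\,dx\,\ell^{-d-z-1}d\ell\,\nu(dg),$$
the fluid is displaced by the map $y\mapsto x+\ell g((y-x)/\ell)$.

To regularize, keep only eddy sizes $\ell$ and wavelengths $1/|\mathbf k|$ in $[\eta_n,L_n]$. Give each particle its own Brownian motion, of diffusivity $\kappa_n$. A particle then meets eddies at a finite rate and follows a smooth stochastic equation in between. We take the limit
$$\kappa_n\to0,\qquad L_n\to\infty,\qquad 0<\eta_n^\xi\le C_0\kappa_n ,$$
which corresponds to a bounded Prandtl number. The diffusive scale is $\delta=\kappa_n^{1/\xi}$.

Backward trajectories form an ensemble of the same kind, with each $g$ replaced by $g^{-1}$. We mark backward quantities by a check.

### 2.2 Statistics of the distance

The separation $\mathbf R^n$ of two particles has the generator
$$\mathcal L_nF=2\kappa_n\nabla^2F+D_n^{\alpha\beta}\partial_\alpha\partial_\beta F+\Omega\int\nu(dg)\int_{\eta_n}^{L_n}\frac{d\ell}{\ell^{1+z}}\int dx\,[F(\mathbf r+\mathbf j)-F(\mathbf r)],$$
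where $D_n$ is the truncation of $D$ and $\mathbf j=\ell\,\Delta_{\mathbf r/\ell}u(x)$. The jumps satisfy
$$\int\mathbf j\,dx=0,\qquad\int|\mathbf j|^2dx\le C\min(\ell,r)^2,\qquad r/\Lambda\le|\mathbf r+\mathbf j|\le\Lambda r.\tag{2.2}$$
The first identity lets us subtract the linear Taylor term of $F$. Therefore
$$|\mathcal L_nF(\mathbf r)|\le C(\kappa_n+r^\xi)\sup_{|\mathbf r'|\le\Lambda r}|\partial^2F|,\tag{2.3}$$
and $\mathcal L_nF\ge2\kappa_n\nabla^2F$ if $F$ is convex on that ball.

Let $\mathcal L$ be the operator without cutoffs and diffusivity. The omitted scales carry a second moment at most $C(\eta_n^\xi+r^2L_n^{-z})$. For radial functions this gives
$$|\mathcal L_nf-\mathcal Lf|(r)\le Cr^{-z}\big[(\delta/r)^\xi+(r/L_n)^z\big]\sup_{r/\Lambda\le s\le\Lambda r}\big(s|f'(s)|+s^2|f''(s)|\big).\tag{2.4}$$

Substituting $h=\mathbf r/\ell$ and using isotropy, we find $\mathcal Lr^q=\psi(q)r^{q-z}$, with
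$$\psi(q)=\psi_G(q)+\int\nu(dg)\int\frac{dh}{|h|^{d-z}}\int dx\,\Big[\frac{|\Delta_hg(x)|^q}{|h|^q}-1\Big].\tag{2.5}$$
The $x$-integral is performed first. In particular,
$$\boxed{\;\psi(z)=z\,\mathcal S^2(d-\xi^2\wp)+\int J(g)\,\nu(dg),\qquad J(g)=\int\frac{dh}{|h|^d}\int dx\,\big(|\Delta_hg|^z-|h|^z\big).\;}\tag{2.6}$$

The same substitution shows that $r^z\mathcal L$ generates $e^{\zeta}$, where $\zeta$ is a Lévy process with $Ee^{q\zeta_s}=e^{s\psi(q)}$. Its jumps are bounded by $\log\Lambda$. It is not compound Poisson, because either it has a Brownian part or the small eddies give its jump measure infinite mass.

The function $\psi$ is strictly convex and $\psi(0)=0$. Convexity of the norm and (2.2) give $\psi(1)\ge0$. So the largest zero $\gamma$ of $\psi$ lies in $[0,1]$, and $\psi(z)>0$ exactly when $\gamma<z$.

The **Lamperti process** started at $r>0$ takes the value $re^{\zeta_s}$ at time $r^z\int_0^se^{z\zeta_{s'}}ds'$. It reaches zero at time
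$$T_0=r^zI,\qquad I=\int_0^\infty e^{z\zeta_s}ds.$$
The variable $I$ is finite a.s. if $\gamma>0$ and infinite a.s. if $\gamma=0$ [13, 17].

**Theorem 1.** *If $|\mathbf R^n_0|\to r\ge0$, then $|\mathbf R^n|$ converges in law, in Skorokhod space, to a strong Markov process $R$. Its law $P_r$ depends only on $r$ and $\psi$. It is self-similar, with time scaling as length to the power $z$, and it coincides with the Lamperti process until it hits zero.*

*(a) If $\psi(z)>0$, then $R$ spends zero time at the origin and obeys the exact Richardson law $E_rR_t^z=r^z+\psi(z)\,t$, including for $r=0$.*

*(b) If $\psi(z)\le0$, then $R$ reaches the origin in finite time and stays there.*

*Proof.* **Limit points.** By (2.2), $\mathbf R^n$ is a martingale whose bracket grows at a rate at most $C(1+|\mathbf R^n|^2)$. Hence $E\sup_{s\le t}|\mathbf R_s^n|^2$ is bounded in $n$. Aldous' criterion gives tightness, and the limit points have no fixed discontinuities. By (2.4) and (2.2), every limit point $R$ has two properties:

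- (i) $f(R_t)-\int_0^t\mathcal Lf(R_s)ds$ is a martingale for all $f\in C_c^2(0,\infty)$;
- (ii) $R_{t-}/\Lambda\le R_t\le\Lambda R_{t-}$.

After the Lamperti time change, (i) becomes the well-posed martingale problem of $\zeta$. So, from any stopping time at which $R>0$ until the next zero, $R$ evolves as the Lamperti process.

**The case $\psi(z)\le0$.** Choose a smooth $\varphi\ge0$ that vanishes on $[0,1]$ and equals $s^z\log s$ for $s\ge2$. Set
$$f_n(r)=\delta^z\varphi(r/\delta)/\log(1/\delta).$$
Then $f_n\to r^z$ locally uniformly. For $r\ge2\Lambda\delta$,
$$\mathcal Lf_n=\frac{\psi(z)\log(r/\delta)+\psi'(z)}{\log(1/\delta)}\le\frac{C}{\log(1/\delta)}.$$
Using (2.4) in this region and (2.3) below it, we obtain everywhere
$$\mathcal L_nf_n\le \frac C{\log(1/\delta)}+CL_n^{-z}(1+r^2).$$
Since $z<2$, the second moment bound provides uniform integrability. Thus $R^z$ is a nonnegative supermartingale, and it cannot leave zero. It does reach zero, since $\gamma\ge z>0$. This identifies the limit and proves (b).

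**The case $\psi(z)>0$.** Fix $q\in(\gamma,z)$. By (2.4) there is a $K$ such that
$$\mathcal L_nr^q\ge\tfrac12\psi(q)r^{q-z}-CL_n^{-z}r^q\qquad\text{for }r\ge K\delta .$$
Let $\Phi$ be smooth and convex, zero on $[0,K^q]$, and of slope one beyond $(2K)^q$. For $f_n=\delta^q\Phi((r/\delta)^q)$, convexity gives
$$\mathcal L_nf_n\ge\tfrac12\psi(q)\,r^{q-z}\,1_{r\ge2K\delta}-CL_n^{-z}r^q .$$
By Dynkin's formula, the mean time spent in $[2K\delta,\varepsilon]$ before time $t$ is at most $C_t\varepsilon^{z-q}$.

To control smaller distances, take a smooth $\Theta$ equal to $r^2$ for $r\le2K\Lambda$ and constant for $r\ge4K\Lambda$. The function $\mathcal L_n[\delta^z\Theta(\cdot/\delta)]$ is at least $4d$ for $r\le2K\delta$. It vanishes for $r>4K\Lambda^2\delta$, and it is bounded in between by (2.3). Dynkin's formula and the previous estimate then bound the mean time spent below $2K\delta$ by $C_t\delta^{z-q}$. Consequently:

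- (iii) $R$ spends zero time at the origin.

Appendix A shows that (i)–(iii) determine the law of $R$. This gives the convergence, the strong Markov property and the self-similarity.

Finally, let $\varphi$ now vanish on $[0,1]$ and equal $s^z$ for $s\ge2$. The function $\mathcal L[\varepsilon^z\varphi(\cdot/\varepsilon)]$ is bounded uniformly in $\varepsilon$ and equals $\psi(z)$ for $r\ge2\Lambda\varepsilon$. Extend (i) to this test function by the moment bound, and let $\varepsilon\to0$ using (iii). We find that
$$R_t^z-\psi(z)t\quad\text{is a martingale.}\tag{2.7}$$
This proves (a). ∎

Without eddies, the condition $\psi(z)\le0$ is exactly (1.1).

## 3. Advection of a tracer: the two cascades

Let the source $f$ be centered Gaussian, independent of the flow and white in time. Its spatial covariance $\chi(r)$ is continuous and compactly supported, with $\chi(0)>0$. As in [1], the tracer started from zero is
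$$\theta(t,\mathbf x)=\overline{\vartheta(t,\mathbf x)},\qquad\vartheta(t,\mathbf x)=\int_0^tf(s,X_{t,\mathbf x}(s))\,ds .$$
Here $X_{t,\mathbf x}$ is the backward trajectory, and the bar averages over its Brownian motion. Hence
$$\langle\theta(t,\mathbf r)\theta(t,0)\rangle=\int_0^tE\chi(|\check{\mathbf R}^n_s|)\,ds .$$
The dissipation rate is the part of the injected energy that is not retained:
$$\epsilon_n(t)=\tfrac12\chi(0)-\tfrac12\partial_t\langle\theta^2\rangle=\tfrac12\big[\chi(0)-E_0\chi(|\check{\mathbf R}_t^n|)\big].\tag{3.1}$$
Let $S_2(t,r)=\lim_n\langle(\theta(t,\mathbf r)-\theta(t,0))^2\rangle$.

**Theorem 2.** *(a) If $\check\psi(z)>0$, then $\epsilon_n(t)\to\epsilon(t)>0$ for every $t>0$, and $\epsilon(t)\to\chi(0)/2$ as $t\to\infty$. Moreover,*
$$\lim_{r\to0}\frac1{\log(1/r)}\int_r^1\frac{S_2(t,s)}{s^z}\frac{ds}s=\frac{4\epsilon(t)}{\check\psi(z)}.\tag{3.2}$$
*For $d\ge2$, the ratio $S_2(t,r)/r^z$ stays between two positive constants as $r\to0$.*

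*(b) If $\check\psi(z)\le0$, then $\epsilon_n(t)\to0$. In the successive limits $n\to\infty$, $t\to\infty$, $r\to\infty$,*
$$r^{-z/2}\big(\theta(t,\mathbf r)-\theta(t,0)\big)\ \Longrightarrow\ \sqrt{2\chi(0)\check I}\;\mathcal N,\tag{3.3}$$
*where $\mathcal N$ is an independent standard Gaussian. The $2k$-th moment of the limit equals $(2k)!\,\chi(0)^k/\prod_{j=1}^k|\check\psi(jz)|$ if $kz<\check\gamma$. It is infinite otherwise.*

We drop the checks in the proof.

### 3.1 Direct cascade

Under $P_0$, the variable $R_t$ has the law of $t^{1/z}R_1$, and $R_1>0$ a.s. by (iii). Also $\chi(r)<\chi(0)$ for $r>0$, since $\chi$ is positive definite and decays. The claims about $\epsilon$ follow from (3.1).

Put $\chi_t(r)=E_r\chi(R_t)$. This function is continuous, because Theorem 1 allows varying initial points. We have $S_2(t,r)=2\int_0^t[\chi_s(0)-\chi_s(r)]ds$. By the Markov property,
$$S_2(t,R_s)-2\int_0^s(\chi-\chi_t)(R_{s'})\,ds'$$
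is a martingale in $s$. Stop it, and also (2.7), at the first passage time $\sigma_r$ above $r$. Under $P_0$, $R_{\sigma_r}$ has the law of $rO$ for a fixed random variable $O\in[1,\Lambda]$. Therefore, as $r\to0$,
$$E\,S_2(t,rO)=(4\epsilon(t)+o(1))\,E_0\sigma_r=(4\epsilon(t)+o(1))\,\frac{r^zE\,O^z}{\psi(z)}.\tag{3.4}$$
Divide by $r^z$ and integrate against $dr/r$. Since $S_2\ge0$ and $O\in[1,\Lambda]$, this yields (3.2).

For $d\ge2$ and an integer $m\ge2$, two points at distance $r\le mr'$ can be joined by $m$ steps of length $r'$. Hence $S_2(t,r)\le m^2S_2(t,r')$. So $S_2(t,r)$ and $S_2(t,rO)$ are comparable, and (3.4) gives the two-sided bound.

### 3.2 Inverse cascade

Now $R\equiv0$ under $P_0$, so $\epsilon_n(t)\to0$. It follows that
$$\big\langle\overline{(\vartheta-\theta)^2}\big\rangle=2\int_0^t\epsilon_n(s)\,ds\to0,$$
and we may replace $\theta$ by $\vartheta$. Given the two trajectories, the increment of $\vartheta$ is centered Gaussian with variance $2\int_0^t[\chi(0)-\chi(|\mathbf R^n_s|)]ds$.

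Let $n\to\infty$ and then $t\to\infty$. By scaling, the variance converges in law to
$$2r^z\int_0^{I}[\chi(0)-\chi(rR_s)]\,ds,\qquad R_0=1.$$
The integral tends to $\chi(0)I$ as $r\to\infty$, which proves (3.3). Ordering the times in $I^k$ gives the standard formula [17]
$$EI^k=k!\prod_{j=1}^k\int_0^\infty e^{s\psi(jz)}ds,$$
and with it the moments. ∎

**In short:** the inverse cascade has a scale-invariant law of increments in every ensemble of the class. Its shape depends on the ensemble only through $\check\psi$.

## 4. Advection of a density

Let $\rho_t$ be the image of an absolutely continuous probability measure $\rho_0$ under the forward trajectories, averaged over the Brownian motions. By Theorem 1,
$$\lim_{\varepsilon\to0}\limsup_n\big\langle(\rho_t\otimes\rho_t)\{|x-y|\le\varepsilon\}\big\rangle=\iint P_{|x-y|}(R_t=0)\,\rho_0(dx)\rho_0(dy),$$
and the same holds with $\liminf_n$.

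If $\psi(z)>0$, the integrand vanishes for almost every distance, by (iii) and scaling. No mass concentrates at points. If $\psi(z)\le0$, the integrand is $P(|x-y|^zI\le t)$, which tends to one as $t\to\infty$. The mass condenses.

The density is thus governed by $\psi(z)$, and the tracer by $\check\psi(z)$.

## 5. Collapse beyond the Gaussian range

**Theorem 3.** *(a) For $d=1$, every ensemble collapses if $\xi\ge1$, and none does if $\xi<1$. For $d\ge2$, none collapses if $\xi\le1$, and no volume-preserving ensemble collapses.*

*(b) For $\xi=4/3$ and $d=2$ or $3$, there is an eddy with $J(g)<0$.*

*(c) If $d\ge2$ and some eddy has $J(g)<0$, then $(\psi(z),\check\psi(z))$ takes every value in $\mathbb R^2$ as the ensemble varies.*

### 5.1 General obstructions

For $d=1$, eddies are increasing maps and $\wp=1$. Hence $\psi(1)=0$ and $\gamma=1$.

For $d\ge2$, the inequality $|h+\Delta_hu|\ge|h|+h\cdot\Delta_hu/|h|$ is strict on a set of positive measure, and $\psi_G(1)>0$ whenever $\mathcal S\ne0$. Hence $\gamma<1$, which excludes collapse for $z\ge1$.

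If $g$ preserves volume, a change of variables gives $\iint[k(\Delta_hg)-k(h)]\,dx\,dh=0$ for integrable $k$. Take for $k$ a smooth truncation of $|h|^{z-d}$ at large $|h|$. The $x$-integral is $O(|h|^{z-d-2})$ at infinity, uniformly in the truncation, so the truncation may be removed. Also $\psi_G(z-d)=0$ when $\wp=0$. Thus $\psi(z-d)=0$ with $z-d<0$, and convexity gives $\psi(z)>0$. This proves (a).

### 5.2 The Kolmogorov exponent

For $z<1$, the functional $J$ extends to the class $\mathcal G$ of maps $\mathrm{id}+u$ with $u$ bounded, compactly supported and of bounded variation. Appendix B proves that such maps can be imitated by eddies, independently in the two time directions.

**Lemma.** *Let $d\ge2$, $z<1$ and $G_1,G_2\in\mathcal G$. There are bi-Lipschitz homeomorphisms $g_m$, equal to the identity outside a compact set, such that $J(g_m)\to J(G_1)$ and $J(g_m^{-1})\to J(G_2)$.*

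A dilation turns $g_m$ into an eddy. It multiplies both values of $J$ by the same positive number.

Let $G$ send $B$ to the origin and fix all other points. Put $\mathcal R=\iint_{B\times B}|x-y|^{z-d}dx\,dy$. We use two formulas:
$$\int_{|y|<M}|x-y|^{z-d}dy=\frac{\Omega M^z}z+o(1),\qquad\int_B\frac{dx}{|x-y|^d}=\Omega\sum_{k\ge0}\frac{|y|^{-d-2k}}{d+2k}\quad(|y|>1).$$
The first holds as $M\to\infty$, uniformly for $x\in B$. The second follows from the normalization of the Poisson kernel. Separating the pairs with one and with two points in $B$, we get
$$\frac{J(G)}{\Omega^2}=\frac{\mathcal R}{\Omega^2}-\frac2{dz}+2\Sigma,\qquad\Sigma=\sum_{k\ge1}\frac1{(d+2k)(2k-z)}.$$

Now set $z=2/3$.

For $d=2$, we have $\mathcal R\le|B|\int_B|y|^{z-d}dy=\frac34\Omega^2$. Since $2k-z\ge4k/3$, strictly for $k\ge2$, we have $\Sigma<\frac38$. Thus $J(G)/\Omega^2<\frac34-\frac32+\frac34=0$.

For $d=3$, two unit balls at distance $r\le 2$ overlap in a volume $\frac\pi{12}(16-12r+r^3)$. Hence
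$$\frac{\mathcal R}{\Omega^2}=\frac{2^z}{z(z+1)(z+3)}<0.4 .$$
For $k\ge3$, the denominators in $\Sigma$ are at least $4k(k+1)$. So $\Sigma\le\frac3{20}+\frac3{70}+\frac1{12}<0.28$, and $J(G)/\Omega^2<0.4-1+0.56<0$.

The Lemma now gives (b). Taking for $\nu$ the rotation average of the resulting eddy, and $\mathcal S=0$, we obtain a collapsing ensemble.

### 5.3 Independence of the two time directions

Ensembles can be superposed and their rates can be rescaled. So the attainable pairs $(\psi(z),\check\psi(z))$ form a convex cone. The incompressible Kraichnan field puts $(1,1)$ in this cone.

If $J(g)<0$, then $z<1$ by (a). The Lemma, applied to $(g,\mathrm{id})$ and $(\mathrm{id},g)$, puts $(-1,0)$ and $(0,-1)$ in the closure of the cone. The cone is therefore dense and convex, so it is the whole plane. This proves (c). ∎

For example, at $d=3$ and $\xi=4/3$ a single flow can condense a density while it dissipates a tracer anomalously.

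## 6. Collapse in high dimensions

**Theorem 4.** *For each $d\ge2$ and all sufficiently small $z$, there is an eddy with $J(g)<0$. For each $\varepsilon>0$ there is a $d_0$ such that, for $d\ge d_0$:*

*(a) if $z\le(2-\varepsilon)/\log d$, some eddy has $J(g)<0$, so that all four combinations of phases occur;*

*(b) if $z\ge(2+\varepsilon)/\log d$, every eddy has $J(g)>0$, so that every ensemble is explosive.*

### 6.1 Construction of collapsing eddies

We adapt the random ball partitions of [18]. Let $z<1$. At each point $(t,x)$ of a Poisson process of intensity $dt\,dx/|B|$, send the unit ball around $x$ to its center. Let $\mathbf r_t$ be the separation of two points, with $\mathbf r_0=h$ and $|h|=r$. It is a martingale, and $E|\mathbf r_t|^2\le r^2+4t$. Fix a time $T$.

For $r\ge1$, Jensen's inequality gives $E|\mathbf r_T|^z-r^z\le2zTr^{z-2}$.

For $r\le1$, the pair is untouched at time $T$ with probability at most $e^{-T}$. The first ball that touches it merges it, except with probability at most
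$$\frac{|B\,\triangle\,(B+h)|}{|B|}\le r\sqrt{2(d+1)/\pi}\le r\sqrt d .$$
In that exceptional case the new distance is at most 2. Therefore
$$E|\mathbf r_T|^z\le e^{-T}r^z+\min(1,r\sqrt d)\,(4+4T)^{z/2}.$$
Integrating over both ranges,
$$\frac1\Omega\int\frac{dh}{|h|^d}\big(E|\mathbf r_T|^z-|h|^z\big)\le-\frac{1-e^{-T}}z+(4+4T)^{z/2}\big(1+\tfrac12\log d\big)+2zT.\tag{6.1}$$
For fixed $d$, the right side is negative when $z$ is small. If $e^{-T}=\varepsilon/4$ and $d$ is large, it is negative for all $z\le(2-\varepsilon)/\log d$.

Now keep only the centers in $[0,M]^d$, and let $G_M\in\mathcal G$ be the resulting map at time $T$. As $M\to\infty$,
$$M^{-d}E\int(|\Delta_hG_M|^z-|h|^z)\,dx\to E|\mathbf r_T|^z-|h|^z .$$
The left side is bounded by $C\min(|h|^z,|h|^{z-1})$. For $|h|\le1$, this holds because the first touching ball splits the pair before time $T$ with probability $O(|h|)$. For $|h|\ge1$, it holds because each point has mean displacement at most $T$.

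By dominated convergence and (6.1), $EJ(G_M)<0$ for large $M$. Some realization therefore has $J(G_M)<0$, and the Lemma turns it into an eddy. This proves the first assertion and (a).

### 6.2 The matching obstruction

The idea is that a contraction at scale $r$ persists to larger scales unless it is interrupted by relative displacements of order $r\sqrt d$. Such displacements raise $J$ throughout the scales between $r$ and $r\sqrt d$.

By Section 5.1 we may assume $z<1$. Put $\lambda=\frac12\log(d-1)$. It suffices to prove $J(g)>0$ when $z\lambda\ge1+\varepsilon$, with $\varepsilon\le1$ fixed and $d$ large. The Gaussian term in (2.6) is then nonnegative. Below, $C$ denotes absolute constants.

To a pair $(x,h)$ attach
$$v=\Delta_hu(x),\qquad p=\frac{h\cdot v}{|h|^2},\qquad w=\frac{|v|}{|h|},\qquad\varrho=\frac{|h+v|}{|h|}.$$
Write $[\phi]=\Omega^{-1}\int|h|^{z-d}dh\int\phi\,dx$, so that $J(g)=\Omega\,[\varrho^z-1]$. This integral converges absolutely whenever $\phi=O(w)$. Set
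$$\tau(y)=\max(-1,\min(1,y)),\qquad\Psi(w)=(1+w^2)^{z/2}-1,\qquad\mathcal E=[\Psi(w)]>0 .$$
Since $\Psi$ increases and $\Psi(w)/w^2$ decreases,
$$\tau(w/M)^2\le\Psi(w)/\Psi(M)\quad(M>0),\qquad\Psi(1)\ge z/3.\tag{6.2}$$
Appendix C proves, for $0<\sigma<1$, the elementary inequality
$$\varrho^z-1\ge(1-\sigma)\Psi(w)+z\tau(p)-C\sigma^{-1}z\,\tau(p)^2-1_{\varrho<1/4}.\tag{6.3}$$
We bound the last three terms by comparing two scales.

**Coupling of scales.** Fix $s\ge1$. Let $(h,h')$ be a uniformly distributed orthogonal pair with $|h|=r$ and $|h+h'|=re^s$. Put
$$H=h+h',\qquad v'=\Delta_{h'}u(x+h),\qquad V=v+v'=\Delta_Hu(x).$$
Let $P,W$ be the values of $p,w$ for the pair $(x,H)$, and let $w'=|v'|/|h'|$. Denote by $\langle\!\langle\cdot\rangle\!\rangle$ the average over $(h,h')$, integrated against $dx\,r^{z-1}dr$. Then
$$\langle\!\langle\phi(p,w)\rangle\!\rangle=[\phi],\qquad\langle\!\langle\phi(P,W)\rangle\!\rangle=e^{-zs}[\phi],\qquad\langle\!\langle\phi(w')\rangle\!\rangle\le2e^{-zs}[\phi]\quad(\phi\ge0\text{ in the last}).$$
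With $\tilde h=h-e^{-2s}H$, we have the identity
$$p=P+Y_1+Y_2,\qquad Y_1=\tilde h\cdot V/r^2,\qquad Y_2=-h\cdot v'/r^2.\tag{6.4}$$

Given $(x,H)$, the vector $\tilde h$ is uniform on a sphere of radius at most $r$ in $H^\perp$. Given $(x+h,h')$, the vector $h$ is uniform on the sphere of radius $r$ in $h'^\perp$, because $dx$ is translation invariant. So $Y_1$ and $Y_2$ are symmetric under their respective conditionings. Their conditional variances are at most
$$e^{-2\lambda}|V|^2/r^2\qquad\text{and}\qquad e^{-2\lambda}|v'|^2/r^2.\tag{6.5}$$

**The longitudinal terms.** Take $s=\lambda/2$. By (6.5) and (6.2),
$$\langle\!\langle\tau(Y_i)^2\rangle\!\rangle\le\frac{2e^{-z\lambda/2}\,\mathcal E}{\Psi(e^{\lambda/2})}\le Ce^{-z\lambda}\mathcal E .$$
Since $|\tau|$ is subadditive, (6.4) and Minkowski's inequality give
$$(1-e^{-z\lambda/4})\,[\tau(p)^2]^{1/2}\le Ce^{-z\lambda/2}\mathcal E^{1/2}.$$
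Thus $[\tau(p)^2]\le Ce^{-z\lambda}\mathcal E$.

The difference $\tau(p)-\tau(P)-\tau(Y_1)-\tau(Y_2)$ vanishes when $|P|,|Y_1|,|Y_2|\le\frac13$. It is therefore bounded in absolute value by $C(\tau(P)^2+\tau(Y_1)^2+\tau(Y_2)^2)$. By symmetry, $\langle\!\langle\tau(Y_i)\rangle\!\rangle=0$. Hence
$$(1-e^{-z\lambda/2})\,\big|[\tau(p)]\big|\le Ce^{-z\lambda}\mathcal E .$$
Now $ze^{-z\lambda}\le1/\lambda$. Integrating (6.3) with $\sigma=\lambda^{-1/2}$, we obtain
$$J(g)/\Omega\ge(1-C\lambda^{-1/2})\,\mathcal E-[1_{\varrho<1/4}].\tag{6.6}$$

**The strongly contracted pairs.** Put $\lambda'=(1-\varepsilon/4)\lambda$, $M=e^{\lambda'}$ and $\beta=z\lambda'\ge1+\varepsilon/2$. Let $\phi(p)$ equal 1 for $|1+p|\le\frac14$, vanish for $|1+p|\ge\frac12$, and be linear in between. Then
$$\Gamma:=[\phi(p)1_{w\le M}]\ge[1_{\varrho<1/4}].$$
For $1\le s\le\lambda'$, let $A=\{|v|\le rM,\ |V|\le rM\}$. Pointwise,
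$$\phi(p)1_{w\le M}\le\phi(P)1_{W\le M}+1_{|V|>rM}+|\phi(p)-\phi(P)|\,1_A.\tag{6.7}$$

The last term is at most $8|Y_1+Y_2|(|\tau(p)|+|\tau(P)|)1_A$. On $A$ we have $|v'|\le2rM$. Using (6.5), the bound $e^s\le M$, and then (6.2), we get
$$\langle\!\langle Y_i^21_A\rangle\!\rangle\le CM^2e^{-2\lambda}[\tau(w)^2]\le C\lambda e^{-\varepsilon\lambda/2}\mathcal E .$$
By Cauchy–Schwarz, the last term of (6.7) contributes at most $\varsigma\mathcal E$, where $\varsigma=C\lambda^{1/2}e^{-\varepsilon\lambda/4}$. Therefore
$$(1-e^{-zs})\,\Gamma\le e^{-zs}\big[1_{w>Me^{-s}}\big]+\varsigma\mathcal E .$$
Integrate this against $z\,ds$ over $[1,\lambda']$, and use
$$z\int_0^{\lambda'}e^{-zs}1_{w>Me^{-s}}\,ds\le e^{-\beta}(w^z-1)_+\le e^{-\beta}\Psi(w).$$
The result is
$$\big(\beta-1+e^{-\beta}-\beta/\lambda'\big)\,\Gamma\le\big(e^{-\beta}+\beta\varsigma\big)\,\mathcal E .$$
We have $\beta-1\ge\varepsilon\beta/3$. For large $d$, both $1/\lambda'$ and $\varsigma$ are below $\varepsilon/12$. Hence
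$$\Gamma\le\frac{e^{-\beta}+\varepsilon\beta/12}{e^{-\beta}+\varepsilon\beta/4}\,\mathcal E\le(1-\varepsilon/8)\,\mathcal E .$$
Together with (6.6), this gives $J(g)/\Omega\ge(\varepsilon/8-C\lambda^{-1/2})\mathcal E>0$ for large $d$. ∎

## 7. Conclusions

The alternative between explosion and collapse, and the associated cascades, survive the loss of Gaussianity and of time-reversal symmetry. The location of the transition changes. The condition $\xi^2\ge d$, the absence of collapse for $d\ge 4$, and the agreement of the two time directions are all special to the Gaussian ensemble. For the whole class, the critical roughness in high dimensions is $2-\xi\sim2/\log d$.

Our ensembles remain decorrelated in time. We have not determined the exact range of collapse at fixed $d\ge2$, and we have not studied the higher structure functions of the direct cascade.

## Appendix A

We show that (i)–(iii) determine the law of $R$. Fix $\mu>0$ and $f\in C_c(0,\infty)$. For the Lamperti process, put
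$$Vf(r)=E_r\int_0^{T_0}e^{-\mu t}f(R_t)\,dt.$$
We claim that $c(f)=\lim_{r\to0}r^{-\gamma}Vf(r)$ exists, and that $c(f_0)>0$ for some $f_0\ge0$.

Tilt the law of $\zeta$ by the martingale $e^{\gamma\zeta_s}$, and mark tilted objects by a tilde. Then $r^{-\gamma}Vf=\tilde V\tilde f$, where $\tilde f=r^{-\gamma}f$. This function is continuous on $(0,\infty)$, by scaling. The tilted exponent is $\psi(\gamma+\cdot)$, and $\psi'(\gamma)\ge0$, so the tilted process never hits zero.

For $r\le\varepsilon$, Dynkin's formula for $r^z$ gives $\tilde E_r\sigma_\varepsilon\le(\Lambda\varepsilon)^z/\psi(\gamma+z)$. Hence
$$\big|\tilde V\tilde f(r)-\tilde E_r\tilde V\tilde f(R_{\sigma_\varepsilon})\big|\le C\varepsilon^z .$$
We use the renewal theorem in the following form [19]: for a non-lattice Lévy process with bounded jumps and nonnegative mean, the overshoot above a level converges in law as the level tends to infinity. So the expectation above converges as $r\to0$. Letting $\varepsilon\to0$ shows that $c(f)$ exists. If $f_0\ge0$ is positive on $[1,\Lambda]$, then for $r\le1$
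$$\tilde V\tilde f_0(r)\ge e^{-\mu\tilde E_r\sigma_1}\min_{[1,\Lambda]}\tilde V\tilde f_0 ,$$
which is bounded away from zero. The claim follows.

Let $R$ satisfy (i)–(iii) with $R_0=0$, and put $Uf=E\int_0^\infty e^{-\mu t}f(R_t)dt$. Let $s_1<s_2<\dots$ be the successive passages above $\varepsilon$, separated by returns to zero. By (ii), $R_{s_k}\in[\varepsilon,\Lambda\varepsilon]$. For $\varepsilon$ below the support of $f$,
$$Uf=\sum_kE\big[e^{-\mu s_k}Vf(R_{s_k})\big]=(c(f)+o(1))\,N_\varepsilon,\qquad N_\varepsilon=\sum_kE\big[e^{-\mu s_k}R_{s_k}^\gamma\big].$$
The choice $f=f_0$ shows that $N_\varepsilon$ has a finite limit $N$. Thus $Uf=Nc(f)$ for all $f$. By (iii), $U$ has total mass $1/\mu$ on $(0,\infty)$, and this fixes $N$.

From $r>0$, the resolvent is $Vf(r)+E_r[e^{-\mu T_0}]\,Uf$. So the one-time marginals are determined. Properties (i)–(iii) are preserved under conditioning and shifts at stopping times. The standard argument of [20, Theorem 4.4.2] then gives uniqueness in law and the strong Markov property.

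## Appendix B

We prove the Lemma. For $G=\mathrm{id}+u\in\mathcal G$, put $j_G(h)=\int(|\Delta_hG|^z-|h|^z)dx$. Since $z<1$,
$$|j_G(h)|\le2|h|^{z-1}\|u\|_{L^1},\qquad|j_G(h)|\le\int|\Delta_hu|^zdx\le C\big(|h|\,\|u\|_{BV}\big)^z.$$
The last step is Hölder's inequality, and $C$ depends on the support. Also $|j_G-j_{G'}|\le2\int|G-G'|^zdx$. So $J$ is continuous along $L^1$-convergent sequences with a common support and bounded variation.

Take a cube $Q$ such that $G_i(Q)\subset Q$ and $G_i=\mathrm{id}$ near $\partial Q$ and outside $Q$. Cut it into cells of side $\varepsilon$. For each cell center $c$, choose points $p_1(c),p_2(c)$ within $\varepsilon$ of the cell averages of $G_1,G_2$. Choose them all distinct, interior to cells, and different from the centers.

For $d\ge2$, compactly supported diffeomorphisms of the open cube act transitively on ordered tuples of distinct points. So there is such a diffeomorphism $k$ with $k(c)=p_1(c)$ and $k^{-1}(c)=p_2(c)$ for every $c$.

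In each cell, let $t\in[0,1]$ be the normalized sup-norm distance to the center. Let $\alpha$ act radially by the piecewise linear map $0\mapsto0$, $1-\omega\mapsto\omega$, $1\mapsto1$, and let it be the identity outside $Q$. Set
$$g_\omega=\alpha^{-1}k\,\alpha .$$
Keep $\varepsilon$ fixed and let $\omega\to0$. The Lipschitz constant of $g_\omega$ is at most $C\omega^{-2}$. Away from the centers, $\alpha^{-1}$ is uniformly Lipschitz and converges. Hence on the part $t\le1-\omega$ of a cell, $g_\omega$ is uniformly Lipschitz and tends to a constant lying in the closed cell of $p_1(c)$. Call the limiting step map $G_1^\varepsilon$.

For $|h|\le1$, these bounds give
$$|j_{g_\omega}(h)|\le C|h|^z+C(|h|+\omega)\min(1,|h|\omega^{-2})^z .$$
The region $|h|<r_0$ therefore contributes at most $Cr_0^z+C\omega\log(1/\omega)$ to $J(g_\omega)$. Dominated convergence applies elsewhere, so $J(g_\omega)\to J(G_1^\varepsilon)$. The same argument for $g_\omega^{-1}=\alpha^{-1}k^{-1}\alpha$ gives $J(g_\omega^{-1})\to J(G_2^\varepsilon)$.

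On each cell, $G_i^\varepsilon$ differs by $O(\varepsilon)$ from the average of $G_i$. Thus $G_i^\varepsilon\to G_i$ in $L^1$ with bounded variation, and $J(G_i^\varepsilon)\to J(G_i)$. A diagonal sequence completes the proof.

## Appendix C

We prove (6.3). Note that $\varrho^2=1+2p+w^2$ and $|p|\le w$.

If $\varrho<\frac14$, then $p<-\frac34$ and $w<\frac54$, so $\Psi(w)\le z$. For $C\ge2$, the right side of (6.3) is at most $-1$, and the inequality holds.

If $\varrho\ge\frac14$, put $b=2p/(1+w^2)$. Since $w\le1+\varrho$, the number $1+b=\varrho^2/(1+w^2)$ lies in $[\frac1{41},2]$. Hence
$$(1+b)^{z/2}\ge1+\tfrac z2\log(1+b)\ge1+\tfrac z2b-Czb^2 .$$
With $y=(1+w^2)^{z/2-1}\le(1+w^2)^{-1/2}$, this gives
$$\varrho^z-1\ge\Psi(w)+zpy-Cz\,\tau(p)^2 .$$
Treating $w\le1$ and $w>1$ separately, we find
$$|py-\tau(p)|\le2|\tau(p)|\,\tau(w)\le\tfrac\sigma3\tau(w)^2+\tfrac3\sigma\tau(p)^2 .$$
By (6.2), $\frac z3\tau(w)^2\le\Psi(w)$, and (6.3) follows.
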